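\documentclass[10pt,a4paper,fleqn]{article}
\usepackage[left=25mm,right=25mm,top=25mm,bottom=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\eqd}{\stackrel{\mathrm{d}}{=}}
\newcommand{\lsm}{\leq_{sm}}
\newcommand{\gsm}{\geq_{sm}}
\newcommand{\ust}{\uparrow_{st}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the supermodular comparison theorem\\
for Markov tree distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

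\begin{abstract}
Ansari and Ritter showed that, under certain stochastic monotonicity conditions, two Markov tree
distributions are ordered in the supermodular order as soon as their edge distributions are. Their
proof combines a comparison theorem for factor models with two nested interpolations through the
tree. We prove the theorem by a single induction that removes one leaf at a time. The induction step
applies one elementary fact twice: increasing random maps preserve the supermodular order. The
argument is self-contained and covers arbitrary marginals, infinite trees, both directions of the
comparison, and the statements on positive supermodular dependence.

\medskip\noindent
\textbf{Keywords } conditional independence, factor model, Markov tree distribution, monotone
coupling, positive dependence, stochastic monotonicity, supermodular order
\end{abstract}

\section{Introduction}\label{sec:intro}

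The supermodular order is a standard way of saying that one random vector is more positively
dependent than another with the same marginals. It yields bounds for sums, maxima and minima, and is
therefore used in risk theory, reliability and queueing; see \cite{Baeuerle,MuellerStoyan,SS}. For
two variables it amounts to a pointwise comparison of distribution functions \cite{Tchen}. For more
variables it is harder to verify, and one looks for models in which bivariate comparisons suffice.

Conditional independence provides such models. Hu and Pan \cite{HuPan} compared stationary Markov
chains by passing through chains that use the transitions of both, with monotonicity forward in time
for one chain and backward in time for the other. Ansari and R\"uschendorf \cite{AnsariRue} treated
factor models by means of rearrangements and mass transfers. For a family of Markov trees with
Poisson marginals, C\^ot\'e, Cossette and Marceau \cite{CCM} obtained a comparison by changing one
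edge parameter at a time and using the closure of the order under monotone mixtures.

The general result, Theorem \ref{thm:main} below, is due to Ansari and Ritter \cite{AR}. Their
proof takes the factor model theorem of \cite{AnsariRue} as an input and develops three lemmas on
conditional distributions along trees. It first obtains the conclusion under stronger hypotheses, by
exchanging one star at a time in breadth-first order. It then cuts the tree into subtrees along a
distinguished path and runs a second sequence of exchanges to reach the stated hypotheses. We are
not aware of another proof of the full theorem.

The contributions of this note are the following.
\begin{enumerate}[1.]
\item We prove Theorem \ref{thm:main} by one induction on the number of nodes. The proof needs no
comparison theorem for stars or chains, no intermediate version of the theorem, no decomposition of
the tree and no copulas. Beyond basic measure theory, it uses only the four short lemmas proved here.
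\item The proof accounts for the exceptions in the monotonicity hypotheses, and it gives the star
case as a consequence; see Remark \ref{rem:main}.
\item We make explicit which unbounded test functions are covered, and we show that some restriction
on them is necessary; see Lemma \ref{lem:trunc} and Example \ref{ex:weight}.
\end{enumerate}
The tools are classical. Representing monotone kernels by increasing functions of independent noise
is the standard construction of \cite{OBrien,KKO}, and closure properties such as
Lemma \ref{lem:closure} appear in \cite{Baeuerle} and \cite[Section 9.A]{SS}. Exchanging a single
edge is the idea of \cite{HuPan,CCM}, and our Lemmas \ref{lem:closure} and \ref{lem:tree} play the
role of \cite[Lemmas B.2--B.4]{AR}. The new point is that one can always remove a leaf from which
the rest of the larger model is monotone. With this choice the classical tools prove the whole
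theorem.

\subsection{Main result}

Consider a finite or countable directed tree $T=(N,E)$ with root $0$ and set of leaves $L$. Fix a
directed path $P\subseteq N\setminus\{0\}$ that begins at a child of the root and either ends in a
leaf or is infinite. Fix also a child $k^*$ of the root, with $k^*\notin P$ if the root has more
than one child. The notation $V\ust U$ means that $V$ is stochastically increasing (SI) in $U$, and
PSMD stands for positive supermodular dependent. Section \ref{sec:notation} has the definitions.

\begin{theorem}[Comparison of Markov trees; {\cite[Theorem 1.3]{AR}}]\label{thm:main}~\\
Suppose that $X=(X_n)_{n\in N}$ and $Y=(Y_n)_{n\in N}$ have Markov tree dependence with respect to
$T$, and that every edge $(i,j)\in E$ satisfies
\begin{enumerate}[(i)]
\item $X_j\ust X_i$, unless $j=k^*$;
\item $Y_i\ust Y_j$, unless $j\in L$, and $Y_j\ust Y_i$, unless $j\in P$;
\item $(X_i,X_j)\lsm(Y_i,Y_j)$.
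\end{enumerate}
Then $X\lsm Y$. The same holds with $\gsm$ in place of $\lsm$ in both \textnormal{(iii)} and the
conclusion. In either case, $X$ is PSMD provided that $(X_0,X_{k^*})$ is, and $Y$ is PSMD provided
that $(Y_i,Y_j)$ is for each $(i,j)\in E$ with $j\in P\cap L$.
\end{theorem}

The idea of the proof is as follows. Split a finite subtree into a leaf $j$, with parent $i$, and
the remaining nodes $R$. For a suitable leaf, (i) lets us generate $X_j$ from $X_i$ by an increasing
random map $h$, and (ii) lets us generate all of $Y_R=(Y_n)_{n\in R}$ from $Y_i$ by an increasing
random map $H$. Then
\begin{align}\label{eq:idea}
(X_R,X_j)\eqd\bigl(X_R,h(X_i)\bigr)\lsm\bigl(Y_R,h(Y_i)\bigr)
\eqd\bigl(H(X_i),X_j\bigr)\lsm\bigl(H(Y_i),Y_j\bigr)\eqd(Y_R,Y_j).
\end{align}
The first inequality comes from the induction hypothesis and the second from (iii).

\begin{remark}\label{rem:main}
\begin{enumerate}[(a)]
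\item The three exceptions in (i) and (ii) can be read off from the proof. The edge $(0,k^*)$ starts
the induction and is never removed, so $X$ needs no condition there. In $Y$, each edge is used only
in the direction leading away from $i$. The remaining nodes of $P$ always lie between the root and
the removed leaf, so their edges are used only towards the root. A node of $L$ never lies there, so
its edge is used only away from the root.
\item Taking for $T$ a chain or a star gives \cite[Proposition 1.1]{AR} and \cite[Lemma 1.2]{AR},
respectively. The latter is the factor model result that \cite{AR} imports from \cite{AnsariRue}.
\end{enumerate}
\end{remark}

\subsection{Structure of the paper}

Section \ref{sec:notation} fixes the notation and reduces the order to bounded test functions.
Section \ref{sec:maps} states three lemmas on increasing random maps. Section \ref{sec:cex} gives a
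counterexample concerning unbounded test functions, which is not needed for the proof. The proofs of
the theorem and of the lemmas are in Appendix \ref{sec:proofs}.

\section{Notation and dependence concepts}\label{sec:notation}

Throughout, \emph{increasing} and \emph{decreasing} are meant in the weak sense,
$\Rb=[-\infty,\infty]$, and $\eqd$ denotes equality in distribution.

\subsection{Markov tree distributions}

A \emph{directed tree} with root $0$ is a directed graph $T=(N,E)$, $|N|\geq2$, whose underlying
graph is a tree and whose edges point away from $0$. For $(i,j)\in E$, we call $i$ the \emph{parent}
of $j$ and $j$ a \emph{child} of $i$. A \emph{leaf} is a node without children. We write $p[i,j]$
for the set of nodes on the undirected path between $i$ and $j$, endpoints included. A set
$R\subseteq N$ is \emph{connected} if $p[i,j]\subseteq R$ for all $i,j\in R$.

\begin{definition}[Markov tree dependence]
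A family $Z=(Z_n)_{n\in N}$ of real random variables has \emph{Markov tree dependence} with respect
to $T$ if the following holds for all finite disjoint $A,B\subset N$ and all $i\notin A\cup B$: if
every path between $A$ and $B$ passes through $i$, then $Z_A$ and $Z_B$ are conditionally
independent given $Z_i$.
\end{definition}

We need only one case. Let $R$ be finite and connected, and let $j\notin R$ be adjacent to $i\in R$.
Taking $A=R\setminus\{i\}$ and $B=\{j\}$ shows that
\begin{align}\label{eq:markov}
Z_R \text{ and } Z_j \text{ are conditionally independent given } Z_i.
\end{align}

\subsection{The supermodular order and positive dependence}

A function $f$ on $\R^d$ or $\Rb^d$ is \emph{supermodular} if
$f(x)+f(y)\leq f(x\wedge y)+f(x\vee y)$ for all $x,y$, where minima and maxima are taken
componentwise. As in \cite{AR}, the growth of test functions is controlled by a Borel weight
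$b\colon\R^d\to[1,\infty)$. We call $b$ \emph{admissible} if $b(x)\leq b(y)$ whenever
$|x_k|\leq|y_k|$ for all $k$. This includes $b\equiv1$ and the weights $\max\{1,\|x\|^p\}$ named in
\cite{AR}.

\begin{definition}[Order and dependence concepts]
\begin{enumerate}[(a)]
\item Let $b$ be admissible, and let $V,W$ be random vectors in $\R^d$ with $b(V)$ and $b(W)$
integrable. Then $V\lsm W$ means that $\E f(V)\leq\E f(W)$ for all Borel supermodular $f$ with $f/b$
bounded. Infinite families are compared through their finite-dimensional distributions.
\item A family $V$ is \emph{PSMD} if $V^\perp\lsm V$, where $V^\perp$ has independent components and
the same univariate marginals as $V$.
\item For real random variables, $V\ust U$ means that, for each bounded increasing $\varphi$, the
function $u\mapsto\E[\varphi(V)\mid U=u]$ is increasing outside a null set for the law of $U$.
\end{enumerate}
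\end{definition}

\begin{lemma}[Bounded test functions]\label{lem:trunc}~\\
In the setting of \textnormal{(a)}, $V\lsm W$ holds if and only if $\E f(V)\leq\E f(W)$ for all
bounded Borel supermodular functions $f\colon\Rb^d\to\R$.
\end{lemma}

From now on we use this criterion as the definition of $\lsm$, so no question of integrability
arises. The relation is transitive. It forces equal univariate marginals, because every function of
a single coordinate is supermodular.

The proof in \cite{AR} also treats only bounded test functions and then appeals to a general
reduction. Hence any further weight for which that reduction is valid is covered here as well.
Example \ref{ex:weight} shows that the theorem is false for arbitrary Borel weights.

\section{Increasing random maps}\label{sec:maps}

An \emph{increasing random map} is a random function $h\colon\Rb\to\Rb$ of the form
$h(x)=\psi(x,\xi)$, where the \emph{noise} $\xi$ is a random vector and $\psi$ is Borel and
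increasing in $x$ for every value of $\xi$. The noise is always independent of the random vectors
under comparison. The members of a family $H=(H_n)_n$ of such maps may share their noise, and we
write $H(x)=(H_n(x))_n$. Maps or families that are introduced separately have independent noise.

The first lemma is the quantile construction, together with a consequence that goes back to
\cite{Lehmann,Tchen}.

\begin{lemma}[Representation of SI pairs]\label{lem:rep}~\\
If $V\ust U$, then $(U,V)\eqd(U,h(U))$ for some increasing random map $h$, and $(U,V)$ is PSMD.
\end{lemma}

The next lemma supplies both inequalities in \eqref{eq:idea}. Coordinates may be repeated or omitted
in it.

\begin{lemma}[Preservation of the order]\label{lem:closure}~\\
Let $V\lsm W$ be $d$-dimensional, let $(H_1,\ldots,H_m)$ be a family of increasing random maps, and
let $a_1,\ldots,a_m\in\{1,\ldots,d\}$. Then
\[
\bigl(H_1(V_{a_1}),\ldots,H_m(V_{a_m})\bigr)\lsm\bigl(H_1(W_{a_1}),\ldots,H_m(W_{a_m})\bigr).
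\]
\end{lemma}

In terms of random maps, property \eqref{eq:markov} has two consequences. For $Z$, $R$, $i$ and $j$
as there,
\begin{align}
(Z_i,Z_j)\eqd\bigl(Z_i,h(Z_i)\bigr)\quad&\Longrightarrow\quad
(Z_R,Z_j)\eqd\bigl(Z_R,h(Z_i)\bigr),\label{eq:glue1}\\
Z_R\eqd H(Z_i)\text{ with }H_i=\id\quad&\Longrightarrow\quad
(Z_R,Z_j)\eqd\bigl(H(Z_i),Z_j\bigr).\label{eq:glue2}
\end{align}
Indeed, given $Z_i$, each side of either conclusion consists of two independent blocks, and
corresponding blocks have the same conditional law. Iterating \eqref{eq:glue1} gives the last lemma.

\begin{lemma}[Generating a subtree from one node]\label{lem:tree}~\\
Let $Z$ have Markov tree dependence, let $R$ be finite and connected, and let $i\in R$. Suppose that
$Z_v\ust Z_u$ whenever $u,v\in R$ are adjacent and $u$ is closer to $i$ than $v$ is. Then
$Z_R\eqd H(Z_i)$ for a family $H=(H_n)_{n\in R}$ of increasing random maps with $H_i=\id$.
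\end{lemma}

\section{A counterexample}\label{sec:cex}

A supermodular function can be integrable merely through cancellation, and comparison results may
then fail. This was pointed out by C\^ot\'e and Wang \cite{CoteWang}, building on Simons
\cite{Simons}. The following variant of their construction satisfies the hypotheses of
Theorem \ref{thm:main}.

\begin{example}[The weight cannot be arbitrary]\label{ex:weight}
Take $E=\{(0,1),(1,2)\}$, so that $k^*=1$ and $P=\{1,2\}$. Let $U$ be uniform on $(0,1)$. The maps
$\delta(u)=2u \bmod 1$ and $\sigma(u)=(u+\frac12)\bmod 1$ preserve its law. Set
\[
X_2=U,\qquad X_1=\delta(X_2),\qquad X_0=\sigma(X_1),\qquad Y=(U,U,U).
\]
Both vectors have Markov tree dependence, and (ii) is clear. Given $X_1=x$, the variable $X_2$ is
uniform on $\{x/2,(x+1)/2\}$, which gives (i).

For (iii), let $g$ be bounded, Borel and supermodular. The finite rearrangement inequality
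\cite{Lorentz} states that $\sum_k g(u_{\pi(k)},u_k)\leq\sum_k g(u_k,u_k)$ for all reals
$u_0,\ldots,u_n$ and all permutations $\pi$. Apply it to the cyclic shift and the iterates
$u_k=\theta^k(U)$, where $\theta\in\{\delta,\sigma\}$. Taking expectations, dividing by $n$ and
letting $n\to\infty$ gives $\E g(\theta(U),U)\leq\E g(U,U)$, which is (iii).

Now let $\alpha(u)=1/u$ on $(0,1)$ and $\beta(u)=1/(2u)$ on $(0,\frac12)$, both zero elsewhere. The
function
\[
f(x_0,x_1,x_2)=\beta(x_0)-\beta(\sigma(x_1))-\alpha(x_1)+\alpha(\delta(x_2))
\]
is a sum of univariate functions and hence supermodular. We have $f(X)=0$. Further, $f(u,u,u)$
equals $0$ on $(0,\frac12)$ and $-1/u$ on $(\frac12,1)$. Therefore $\E f(X)=0>-\log2=\E f(Y)$,
although the weight $b=1+|f|$ is integrable for both vectors.
\end{example}

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Section \ref{sec:intro}}

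\begin{proof}[Proof of Theorem \ref{thm:main}]
We show by induction on $|S|$ that $X_S\lsm Y_S$ for every finite connected set $S$ containing $0$
and $k^*$. This suffices, since every finite set of nodes lies in such an $S$ and the order passes
to subvectors by Lemma \ref{lem:closure}. For $S=\{0,k^*\}$ the claim is (iii). So let $|S|\geq3$.

\smallskip\noindent\emph{Step 1: choice of the leaf.}
Let $m$ be the last node of $P$ in $S\setminus\{0,k^*\}$, or any node of $S\setminus\{0,k^*\}$ if
this set does not meet $P$. Starting at $m$, pass to a child in $S$ for as long as there is one, and
call the final node $j$. Then $j\notin\{0,k^*\}$, the node $j$ has no child in $S$, and
\begin{align}\label{eq:P}
P\cap S\subseteq p[0,j].
\end{align}
Indeed, the nodes of $P\cap S$ other than $k^*$ lie in $p[0,m]$. If $k^*\in P$, then $k^*$ is the
only child of the root and so lies in $p[0,j]$ too. Let $i$ be the parent of $j$ and put
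$R=S\setminus\{j\}$. The induction hypothesis gives $X_R\lsm Y_R$.

\smallskip\noindent\emph{Step 2: the two maps.}
Since $j\neq k^*$, condition (i) and Lemma \ref{lem:rep} give an increasing random map $h$ with
$(X_i,X_j)\eqd(X_i,h(X_i))$. Next, let $(a,c)\in E$ with $a,c\in R$.
\begin{itemize}
\item If $c\in p[0,j]$, then $c$ is the endpoint closer to $i$. As $c\neq j$, it has a child. So
$c\notin L$, and (ii) gives $Y_a\ust Y_c$.
\item If $c\notin p[0,j]$, then $a$ is the endpoint closer to $i$. By \eqref{eq:P}, $c\notin P$, and
(ii) gives $Y_c\ust Y_a$.
\end{itemize}
Hence Lemma \ref{lem:tree} gives a family $H$ of increasing random maps, independent of $h$, with
$H_i=\id$ and $Y_R\eqd H(Y_i)$.

\smallskip\noindent\emph{Step 3: the comparison.}
By (iii), $X_i\eqd Y_i$. Therefore
\begin{align*}
(X_R,X_j)&\eqd\bigl(X_R,h(X_i)\bigr)&&\text{by \eqref{eq:glue1},}\\
&\lsm\bigl(Y_R,h(Y_i)\bigr)&&\text{by Lemma \ref{lem:closure} and }X_R\lsm Y_R,\\
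&\eqd\bigl(H(X_i),h(X_i)\bigr)&&\text{since }Y_R\eqd H(Y_i)\eqd H(X_i)\text{ and }H_i=\id,\\
&\eqd\bigl(H(X_i),X_j\bigr)&&\text{since }(X_i,h(X_i))\eqd(X_i,X_j),\\
&\lsm\bigl(H(Y_i),Y_j\bigr)&&\text{by Lemma \ref{lem:closure} and (iii),}\\
&\eqd(Y_R,Y_j)&&\text{by \eqref{eq:glue2}.}
\end{align*}
This completes the induction. If (iii) holds with $\gsm$, then the base case and the two
inequalities in Step 3 are reversed and nothing else changes, so $X\gsm Y$.

\smallskip\noindent\emph{Positive dependence.}
By (i), (ii) and Lemma \ref{lem:rep}, the pair $(X_i,X_j)$ is PSMD for every edge with $j\neq k^*$,
and $(Y_i,Y_j)$ is PSMD for every edge with $j\notin P\cap L$. The additional assumptions cover the
remaining edges. An independent family has Markov tree dependence and satisfies every SI condition.
So the comparison just proved applies to $(X,X^\perp)$ with $\gsm$ and to $(Y^\perp,Y)$ with $\lsm$.
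This gives $X^\perp\lsm X$ and $Y^\perp\lsm Y$, respectively.
\end{proof}

\subsection{Proofs of Section \ref{sec:notation}}

\begin{proof}[Proof of Lemma \ref{lem:trunc}]
Necessity follows by restricting $f$ to $\R^d$, since $b\geq1$. Conversely, let $f$ be Borel and
supermodular on $\R^d$ with $|f|\leq Cb$. Let $\tau_n\colon\Rb^d\to[-n,n]^d$ truncate each
coordinate at $\pm n$. This map commutes with $\wedge$ and $\vee$, so $f\circ\tau_n$ is
supermodular, and it is bounded by $Cb(n,\ldots,n)$. Thus $\E f(\tau_n(V))\leq\E f(\tau_n(W))$. On
$\R^d$ we have $f\circ\tau_n\to f$ pointwise and $|f\circ\tau_n|\leq Cb$, so dominated convergence
gives the claim.
\end{proof}

\subsection{Proofs of Section \ref{sec:maps}}

\begin{proof}[Proof of Lemma \ref{lem:rep}]
Let $F(t\mid u)$ be a regular conditional distribution function of $V$ given $U=u$. There is a Borel
set $D$ with $U\in D$ almost surely on which $F(t\mid\cdot)$ is decreasing for every $t\in\Q$. For
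$u\in\Rb$ and $\xi$ uniform on $(0,1)$, put
\[
G_t(u)=\inf\{F(t\mid u'): u'\in D,\ u'\leq u\},\qquad h(u)=\inf\{t\in\Q: G_t(u)\geq\xi\},
\]
with $\inf\emptyset=\infty$. Each $G_t$ is decreasing, so $h$ is increasing in $u$. As a countable
infimum, it is Borel in $(u,\xi)$. For $u\in D$ we have $G_t(u)=F(t\mid u)$, so $h(u)$ is the
$\xi$-quantile of $F(\cdot\mid u)$. Hence $(U,h(U))\eqd(U,V)$.

Let $U'$ be a copy of $U$ that is independent of $(U,\xi)$. As $h$ is increasing, every bounded
Borel supermodular $f$ satisfies
\[
f(U,h(U'))+f(U',h(U))\leq f(U,h(U))+f(U',h(U')).
\]
Both pairs on the left are distributed as $(U,V)^\perp$, and both pairs on the right as $(U,V)$.
Taking expectations shows that $(U,V)$ is PSMD.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:closure}]
Let $f\colon\Rb^m\to\R$ be bounded, Borel and supermodular, and fix the value of the noise. An
increasing function on $\Rb$ commutes with minima and maxima. Therefore
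$\Phi(x)=(H_1(x_{a_1}),\ldots,H_m(x_{a_m}))$ commutes with $\wedge$ and $\vee$, and $f\circ\Phi$ is
bounded, Borel and supermodular. So $\E f(\Phi(V))\leq\E f(\Phi(W))$. Integrating over the noise
proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tree}]
We use induction on $|R|$, the case $R=\{i\}$ being trivial. Let $v\in R$ be a node farthest from
$i$, and let $u$ be its neighbor in $p[i,v]$. Then $R'=R\setminus\{v\}$ is connected, and the
induction hypothesis gives a family $H$ for $R'$. Let $h$ be the map from Lemma \ref{lem:rep} for
$Z_v\ust Z_u$. By \eqref{eq:glue1},
\[
(Z_{R'},Z_v)\eqd\bigl(Z_{R'},h(Z_u)\bigr)\eqd\bigl(H(Z_i),h(H_u(Z_i))\bigr).
\]
So it suffices to add the increasing random map $H_v=h\circ H_u$ to the family.
\end{proof}

\end{document}
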